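\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\ot}{\otimes}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}_e}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Qr}{\mathbf{Q}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}

\title{Arithmetic distributions and invariant\\ differential operators: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Huyghe and Schmidt identified the distributions of level $m$ on a smooth affine group scheme with the invariant arithmetic differential operators of level $m$, and extended this to the $p$-adic and weak completions. We give a short proof without coordinates, which constructs the convolution product along the way. As an application, the weakly completed distribution algebra is coherent with no condition on the ramification of the base.
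\end{abstract}

{\renewcommand{\abstractname}{R\'esum\'e}
\begin{abstract}
On red\'emontre bri\`evement, sans coordonn\'ees, le th\'eor\`eme de Huyghe et Schmidt qui compare distributions arithm\'etiques et op\'erateurs diff\'erentiels invariants. On en d\'eduit la coh\'erence de l'alg\`ebre faiblement compl\'et\'ee, quelle que soit la ramification.
\end{abstract}}

{\renewcommand{\thefootnote}{}\footnotetext{MSC 2020: 14F10, 14F30, 14L15, 16S32.}}

\tableofcontents

\section{Introduction}

Fix a prime $p$, a commutative $\mathbf Z_{(p)}$-algebra $V$, and a smooth affine group scheme $G$ over $V$. A distribution at the unit of $G$ can be spread over $G$ by translation, and this identifies the classical distribution algebra with the algebra of invariant differential operators \cite[II, \S4, no.~6]{DG}. Huyghe and Schmidt \cite{HS} proved the corresponding theorem for Berthelot's sheaf $\DD^{(m)}_G$ of operators of level $m$. The purpose of this article is to simplify its proof.

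\medskip
The distribution algebras of level $m$ are the ones that enter the arithmetic localisation theorem \cite{HS2}. For such applications $V$ must be allowed to have $p$-torsion. An operator of level $m$ is then no longer determined by its action on functions, so the classical theorem does not apply and one has to work with principal parts.

\medskip
Our method is to read the universal property of a principal part as saying that it can be evaluated at any pair of infinitesimally near points. The theorem then comes down to three identities that hold in every group:
\[
x\,(x^{-1}y)=y,\qquad (gx)^{-1}(gy)=x^{-1}y,\qquad x^{-1}z=(x^{-1}y)(y^{-1}z).
\]
The first trivialises the principal parts, the second determines the invariant operators, and the third compares the two products.

\medskip
The article is arranged as follows.

Section~\ref{sec-reminders} recalls three facts from Berthelot's theory. Each of them is already needed to state the theorem, and nothing else is quoted in its proof. Section~\ref{sec-action} defines invariance and trivialises the principal parts.

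In Section~\ref{sec-finite} we define the algebra $D^{(m)}(G)$ and prove the following result, which is \cite[Th.~4.4.9.2]{HS}. The superscript $G$ refers to left translations; right translations are treated in Corollary~\ref{cor-right}.

\medskip\noindent
{\bf Theorem~\ref{thm-main}.} {\it Evaluation at the unit is an isomorphism of filtered algebras $\Gamma(G,\DD^{(m)}_G)^G\simeq D^{(m)}(G)$.}

\medskip
In Section~\ref{sec-complete}, $V$ is a complete discrete valuation ring of mixed characteristic $(0,p)$ and $\GG$ is a smooth affine formal group scheme over $V$. We recover \cite[Th.~5.2.3]{HS} and then give an application.

\medskip\noindent
{\bf Theorem~\ref{thm-complete}.} {\it Evaluation at the unit gives isomorphisms of filtered algebras $\Gamma(\GG,\widehat\DD^{(m)}_\GG)^\GG\simeq\widehat D^{(m)}(\GG)$ and $\Gamma(\GG,\DD^\dagger_{\GG,\Qr})^\GG\simeq D^\dagger(\GG)_\Qr$.}

\medskip\noindent
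{\bf Corollary~\ref{cor-coherent}.} {\it The ring $D^\dagger(\GG)_\Qr$ is left and right coherent.}

\medskip
In \cite[Cor.~5.3.2]{HS}, coherence is deduced from a result of Emerton \cite{Em}, for finite extensions of $\Qr_p$ of ramification index $<p-1$. It is remarked there that this bound is unnecessary for split reductive groups, and the general case is left open. Our argument for the corollary uses Berthelot's flatness theorem, which plays no part in the two theorems.

\medskip
The map $(x,y)\mapsto x^{-1}y$ is classical, and its use at level $m$ is due to Le Stum and Quir\'os \cite[4.2 and 4.8]{LQ}. In their study of invariant differential forms they show that it is part of a simplicial map, that it trivialises the principal parts, and that the invariant principal parts are those with constant coefficients. Fu, Li and Liu \cite[Prop.~3.1]{FLL} describe the invariant operators of level $m$ by such a trivialisation, over the ring of integers of a $p$-adic field. Proposition~\ref{prop-triv} and the first half of the proof of Theorem~\ref{thm-main} are versions of these arguments, and we claim no novelty for their idea.

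The simplification consists in removing two stages. First, both \cite{HS} and \cite{LQ} rely on Berthelot's structure and base change theorems for envelopes. At finite level we use neither, since the trivialisation and its inverse can be written down directly. Second, the convolution is built beforehand in \cite[4.1.8]{HS}: one constructs divided powers on a tensor product, bounds the order of a product by a calculation with regular parameters, and checks associativity. Its compatibility with the product of operators is a further verification. Here the tensor product is embedded in the algebra that defines Berthelot's product (Proposition~\ref{prop-embed}), and all four points follow from this embedding.

\medskip\noindent
{\it Notation.} Unadorned tensor products are over $V$. We put $A=V[G]$, with counit $\varepsilon$ and comultiplication $\mu^\sharp$, and we write $e$ for the unit of $G$. A point $a\in G(R)$ is a homomorphism of $V$-algebras $A\to R$, written $f\mapsto f(a)$. The hypotheses of \cite{HS} that $V$ is noetherian with connected spectrum are not needed. References to \cite{HS} and \cite{LQ} follow the numbering of the arXiv versions.

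\section{Reminders on arithmetic differential operators}\label{sec-reminders}

\subsection{Envelopes with partial divided powers}

Fix $m\geq0$. An \emph{$m$-PD-algebra} is a commutative $V$-algebra $R$ with ideals $\fb_R\subset\fa_R$ and divided powers $(\gamma_k)$ on $\fb_R$, subject to two conditions:
\begin{itemize}
\item $pt$ and $t^{p^m}$ lie in $\fb_R$ for every $t\in\fa_R$;
\item the $\gamma_k$ extend to divided powers on $\fb_R+pR$ with $\gamma_k(p)=p^k/k!$.
\end{itemize}
An \emph{$m$-PD-morphism} is a homomorphism of $V$-algebras that respects $\fa$, $\fb$ and $\gamma$. Such morphisms preserve the $m$-PD-adic filtration $\fa_R^{\{n\}}$, for which $\fa_R^{\{1\}}=\fa_R$. We say that $R$ has \emph{order $\leq n$} if $\fa_R^{\{n+1\}}=0$.

The following two facts are in \cite[\S\S1.3--1.4]{Be1}; for the filtration, see also the appendix of \cite{Be2}.
\begin{enumerate}
\item[(B1)] Let $I$ be an ideal of a commutative $V$-algebra $B$. Among the $m$-PD-algebras $R$ of order $\leq n$ equipped with a homomorphism $B\to R$ sending $I$ into $\fa_R$, there is an initial one, $P^n_{(m)}(I)$. It is the quotient of the $m$-PD-envelope of $I$ by step $n+1$ of its filtration.
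\item[(B2)] Let $R$ be an $m$-PD-algebra of order $\leq n$. Since $A$ is flat over $V$, the divided powers of $R$ extend to $A\ot\fb_R$. With the ideals $A\ot\fb_R\subset A\ot\fa_R$, the ring $A\ot R$ is an $m$-PD-algebra of order $\leq n$.
\end{enumerate}

\begin{lem}\label{lem-gen}
\begin{enumerate}
\item[(i)] A homomorphism $R\to R'$ between $m$-PD-algebras that respects $\fa$ and $\fb$ is an $m$-PD-morphism as soon as it commutes with the $\gamma_k$ on a set of generators of $\fb_R$.
\item[(ii)] Let $R_1,R_2,T$ be $m$-PD-algebras, and let $j\colon R=R_1\ot R_2\to T$ be an injective homomorphism that induces $m$-PD-morphisms on both factors. Give $R$ the ideals $\fa_R,\fb_R$ generated by those of the factors. Then $R$ is an $m$-PD-algebra for which $R_1\to R$, $R_2\to R$ and $j$ are $m$-PD-morphisms. If $T$ has order $\leq n$, so does $R$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (i) follows from the formulas
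\[
\gamma_k(rt)=r^k\gamma_k(t),\qquad \gamma_k(s+t)=\sum_{i=0}^k\gamma_i(s)\gamma_{k-i}(t).
\]
For (ii), view $R$ as a subring of $T$. The $\gamma_k$ of $T$, for $k\geq1$, send the generators of $\fb_R$ into $\fb_R$, and they send $p$ into $pR$. By the same formulas they preserve $\fb_R$ and $\fb_R+pR$, so they restrict to divided powers on these ideals. Clearly $p\fa_R\subset\fb_R$. For $s,t\in\fa_R$ we have $(s+t)^{p^m}\equiv s^{p^m}+t^{p^m}$ modulo $p\fa_R$, so the condition $t^{p^m}\in\fb_R$ passes from generators to all of $\fa_R$. Finally $\fa_R^{\{n+1\}}\subset\fa_T^{\{n+1\}}$, because $j$ is an $m$-PD-morphism.
\end{proof}

\subsection{Principal parts}

Put
\[
P^n=P^n_{(m)}(\ker\varepsilon),\qquad \PP^n=P^n_{(m)}\bigl(\ker(A\ot A\to A)\bigr).
\]
These are the truncated envelopes of the unit section and of the diagonal, and $P^0=V$, $\PP^0=A$. The structure maps give a point $h\in G(P^n)$ and two points $x,y\in G(\PP^n)$. We regard $\PP^n$ as an $A$-module through $x$. It is then the module of global sections of Berthelot's sheaf of principal parts of level $m$ and order $n$.

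Let $R$ be an $m$-PD-algebra of order $\leq n$. For $a,b\in G(R)$, write $a\equiv b$ if $a$ and $b$ have the same image in the group $G(R/\fa_R)$. Then (B1) says:
\begin{itemize}
\item if $a\equiv e$, there is a unique $m$-PD-morphism $P^n\to R$ taking $h$ to $a$, which we write $\varphi\mapsto\varphi(a)$;
\item if $a\equiv b$, there is a unique $m$-PD-morphism $\PP^n\to R$ taking $(x,y)$ to $(a,b)$, which we write $\omega\mapsto\omega(a,b)$.
\end{itemize}
In particular $\varphi=\varphi(h)$ and $\omega=\omega(x,y)$. By uniqueness, every $m$-PD-morphism $F$ between algebras of order $\leq n$ obeys the \emph{substitution rule}
\begin{equation}\label{subst}
F\bigl(\varphi(a)\bigr)=\varphi(Fa),\qquad F\bigl(\omega(a,b)\bigr)=\omega(Fa,Fb).
\end{equation}
Here $a\mapsto Fa$ is the group homomorphism that $F$ induces on points. We keep the same letter for a point and for its image in a tensor product.

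\subsection{Differential operators}

Since $G$ is affine, the global operators of level $m$ and order $\leq n$ form the module
\[
\Gamma(G,\DD^{(m)}_{G,n})=\Hom_A(\PP^n,A),
\]
and $\Gamma(G,\DD_G^{(m)})$ is the union of these modules. The product is defined as follows \cite[2.1.3 and 2.2.1]{Be1}. Let $T=\PP^n\ot_A\PP^{n'}$, where $A$ acts on the first factor through $y$ and on the second through $x$. Denote by $(x,y)$ and $(y,z)$ the pairs of points of $G(T)$ that come from the two factors.
\begin{enumerate}
\item[(B3)] The ring $T$ is an $m$-PD-algebra of order $\leq n+n'$, and the maps from its two factors are $m$-PD-morphisms. Let $\delta\colon\PP^{n+n'}\to T$ be the morphism $\omega\mapsto\omega(x,z)$. For operators $L,L'$ of orders $\leq n,n'$, the formula
\[
LL'=L\circ(\id\ot L')\circ\delta
\]
makes $\Gamma(G,\DD^{(m)}_G)$ an associative $V$-algebra with unit $\id\colon\PP^0\to A$.
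\end{enumerate}

\section{Action of $G$ on the principal parts}\label{sec-action}

\subsection{Translations}

For a $V$-algebra $R$, let $g\in G(A\ot R)$ be the point $f\mapsto f\ot1$. By (B2), left translation by $g$ defines an $m$-PD-morphism
\[
\PP^n\longrightarrow A\ot\PP^n,\qquad \omega\longmapsto\omega(gx,gy).
\]

\begin{defi}\label{def-inv}
An operator $L\colon\PP^n\to A$ is \emph{invariant} if it commutes with this translation, that is, if
\begin{equation}\label{inv}
(\id\ot L)\bigl(\omega(gx,gy)\bigr)=\mu^\sharp(L\omega)\qquad\text{for all }\omega\in\PP^n.
\end{equation}
\end{defi}

This is the usual notion, and the one used in \cite{HS}. Indeed, let $\mu,p_2\colon G\times G\to G$ be the product and the second projection. The equivariant structure $\Phi\colon\mu^*\PP^n\simeq p_2^*\PP^n$ is the linear extension of $\omega\mapsto\omega(gx,gy)$, and the coaction on operators is $\Delta(L)=\mu^*L\circ\Phi^{-1}$. So \eqref{inv} is the equation $\Delta(L)=1\ot L$.

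\subsection{Trivialisation}

Define $m$-PD-morphisms
\[
\iota\colon P^n\to\PP^n,\quad\varphi\mapsto\varphi(x^{-1}y),
\qquad
\theta\colon\PP^n\to A\ot P^n,\quad\omega\mapsto\omega(g,gh).
\]
By uniqueness, both are compatible with the surjections from order $n+1$ to order $n$.

\begin{prop}\label{prop-triv}
The map $\theta$ is an isomorphism of $A$-algebras, with inverse $\eta\colon f\ot\varphi\mapsto f\,\iota(\varphi)$.
\end{prop}

\begin{proof}
The map $\theta$ is $A$-linear because it takes $x$ to $g$. By \eqref{subst} we have $\theta\iota(\varphi)=\varphi(g^{-1}gh)=1\ot\varphi$, so $\theta\eta=\id$. By Lemma~\ref{lem-gen}(i), $\eta$ is an $m$-PD-morphism. It takes $g$ to $x$ and $h$ to $x^{-1}y$, so $\eta\theta(\omega)=\omega(x,xx^{-1}y)=\omega$.
\end{proof}

Thus $L\mapsto L\iota$ is a bijection $\Hom_A(\PP^n,A)\simeq\Hom_V(P^n,A)$.

\section{Arithmetic distribution algebras at finite level}\label{sec-finite}

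\subsection{Definition}

Let $h,h'$ be the points of $G(P^n\ot P^{n'})$ that come from the two factors, and let $T$ be as in (B3).

\begin{prop}\label{prop-embed}
The ring $P^n\ot P^{n'}$ is an $m$-PD-algebra of order $\leq n+n'$, with ideals and divided powers generated by those of its factors. The map
\[
j\colon P^n\ot P^{n'}\to T,\qquad\varphi\ot\psi\mapsto\iota\varphi\ot\iota\psi,
\]
is an injective $m$-PD-morphism taking $h$ to $x^{-1}y$ and $h'$ to $y^{-1}z$.
\end{prop}

\begin{proof}
Apply Proposition~\ref{prop-triv} to the second factor of $T$ and then to the first:
\[
T\simeq\PP^n\ot P^{n'}\simeq A\ot P^n\ot P^{n'}.
\]
Under this identification $j$ is $t\mapsto1\ot t$, which has the retraction $\varepsilon\ot\id$. So $j$ is injective, and Lemma~\ref{lem-gen}(ii) applies. The images of $h$ and $h'$ are given by the definition of $\iota$.
\end{proof}

\begin{defi}\label{def-dist}
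The distributions of level $m$ on $G$ are
\[
D^{(m)}_n(G)=\Hom_V(P^n,V),\qquad D^{(m)}(G)=\bigcup_nD^{(m)}_n(G).
\]
The \emph{convolution} of $u\in D_n^{(m)}(G)$ and $v\in D^{(m)}_{n'}(G)$ is the linear form on $P^{n+n'}$ given by
\[
(uv)(\varphi)=(u\ot v)\bigl(\varphi(hh')\bigr).
\]
\end{defi}

This is the product of \cite[4.1.8]{HS}, which is defined by the $m$-PD-morphism extending $\mu^\sharp\colon f\mapsto f(hh')$. That morphism is the same for every $m$-PD-structure on $P^n\ot P^{n'}$ compatible with both factors, because by Lemma~\ref{lem-gen}(i) any such structure extends ours. We do not assume that convolution is associative or independent of $n$ and $n'$; both facts will come out of the theorem.

\subsection{Invariant differential operators on $G$}

For $u\in D_n^{(m)}(G)$ and $L\in\Hom_A(\PP^n,A)$, put
\[
Q_m(u)=(\id\ot u)\circ\theta,\qquad\ev(L)=\varepsilon\circ L\circ\iota.
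\]
These maps are compatible with increasing $n$, and they are the canonical maps of \cite[\S\S4.3--4.4]{HS}. Indeed, $Q_m$ is induced by the right action $(g,h)\mapsto gh$ of $G$ on itself. The morphism $\omega\mapsto\omega(e,h)$ equals $(\varepsilon\ot\id)\theta$, so it identifies $V\ot_A\PP^n$ with $P^n$; as $\iota$ is a section of it, $\ev(L)$ is the fibre of $L$ at $e$.

By Proposition~\ref{prop-triv}, the operator $Q_m(u)$ is characterised by
\begin{equation}\label{char}
Q_m(u)(\iota\varphi)=u(\varphi)\qquad\text{for all }\varphi\in P^n.
\end{equation}

\begin{thm}\label{thm-main}
Convolution makes $D^{(m)}(G)$ a filtered associative algebra with unit. The maps $Q_m$ and $\ev$ are mutually inverse isomorphisms of algebras
\[
D^{(m)}(G)\simeq\Gamma(G,\DD^{(m)}_G)^G,
\]
and they identify $D^{(m)}_n(G)$ with $\Gamma(G,\DD^{(m)}_{G,n})^G$ for every $n$.
\end{thm}

\begin{proof}
We first determine the invariant operators. Both sides of \eqref{inv} are additive in $\omega$, and both are multiplied by $\mu^\sharp(f)$ when $\omega$ is multiplied by $f\in A$. By Proposition~\ref{prop-triv}, it therefore suffices to test \eqref{inv} on the elements $\omega=\iota\varphi$. For these, \eqref{subst} gives
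\[
\omega(gx,gy)=\varphi\bigl((gx)^{-1}(gy)\bigr)=\varphi(x^{-1}y)=1\ot\iota\varphi.
\]
So \eqref{inv} reads $1\ot f=\mu^\sharp(f)$, where $f=L(\iota\varphi)$. This equation holds if $f\in V$. Conversely, applying $\id\ot\varepsilon$ to it gives $f=\varepsilon(f)\in V$. Hence $L$ is invariant if and only if $L\iota$ takes its values in $V$. By \eqref{char}, this means that $L=Q_m(u)$ for a unique $u\in D_n^{(m)}(G)$, namely $u=L\iota=\ev(L)$.

We now compare the products. Let $u,v$ have orders $\leq n,n'$, let $\varphi\in P^{n+n'}$, and write $\varphi(hh')=\sum_k\varphi_k\ot\psi_k$ in $P^n\ot P^{n'}$. The rule \eqref{subst}, applied to $\delta$ and then to $j$, gives
\[
\delta(\iota\varphi)=\varphi(x^{-1}z)=\varphi\bigl((x^{-1}y)(y^{-1}z)\bigr)=j\bigl(\varphi(hh')\bigr)=\sum_k\iota\varphi_k\ot\iota\psi_k.
\]
The elements $Q_m(v)(\iota\psi_k)=v(\psi_k)$ are scalars, so (B3) yields
\[
\bigl(Q_m(u)Q_m(v)\bigr)(\iota\varphi)=\sum_ku(\varphi_k)\,v(\psi_k)=(uv)(\varphi).
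\]
By \eqref{char}, $Q_m(u)Q_m(v)=Q_m(uv)$. Also $Q_m$ sends $\id\colon P^0\to V$ to the unit operator. Since $Q_m$ is injective, convolution is independent of $n$ and $n'$, is associative and has a unit.
\end{proof}

The statement in \cite{HS} is phrased with right translations. The side affects the order of products, as it does for vector fields on a Lie group.

\begin{cor}\label{cor-right}
Evaluation at $e$ is a filtered anti-isomorphism from the algebra of right invariant operators onto $D^{(m)}(G)$. Composed with inversion, it gives a canonical isomorphism of filtered algebras between the two.
\end{cor}

\begin{proof}
Apply the theorem to the opposite group $G^{\rm op}$. Exchanging the two factors in Definition~\ref{def-dist} shows that $D^{(m)}(G^{\rm op})=D^{(m)}(G)^{\rm op}$. Inversion is an isomorphism of groups $G^{\rm op}\simeq G$, so it induces $D^{(m)}(G^{\rm op})\simeq D^{(m)}(G)$.
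\end{proof}

The rest of this section is not needed for the two theorems. It uses the fact that $\PP^n$ is a finitely generated projective $A$-module, with local bases formed by the partial divided powers of coordinate differences \cite[1.5.3]{Be1}.

\begin{cor}\label{cor-tensor}
The map $A\ot D^{(m)}(G)\to\Gamma(G,\DD_G^{(m)})$, $f\ot u\mapsto fQ_m(u)$, is an isomorphism of left $A$-modules and of right $D^{(m)}(G)$-modules. It transforms $\varepsilon\ot\id$ into $\ev$.
\end{cor}

\begin{proof}
The $V$-module $P^n\simeq V\ot_A\PP^n$ is finitely generated and projective, so $A\ot D_n^{(m)}(G)=\Hom_V(P^n,A)=\Hom_A(\PP^n,A)$. Right linearity is the multiplicativity of $Q_m$, and the last assertion follows from \eqref{char}.
\end{proof}

Two examples illustrate \eqref{char}. Let $X$ be the standard coordinate of $\mathbf G_a$ or $\mathbf G_m$, and put $t=X-X(e)$ and $\tau=X(y)-X(x)$. Let $\xi^{\langle k\rangle}$ and $\partial^{\langle k\rangle}$ be the bases dual to the partial divided powers $t^{\{k\}}$ and $\tau^{\{k\}}$. For $\mathbf G_a$ we have $\iota(t)=\tau$, so $Q_m(\xi^{\langle k\rangle})=\partial^{\langle k\rangle}$. For $\mathbf G_m$ we have $\iota(t)=X^{-1}\tau$, so $\iota(t^{\{k\}})=X^{-k}\tau^{\{k\}}$ and $Q_m(\xi^{\langle k\rangle})=X^k\partial^{\langle k\rangle}$.

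\section{Completed and weakly completed distribution algebras}\label{sec-complete}

From now on $V$ is a complete discrete valuation ring of mixed characteristic $(0,p)$, with uniformiser $\pi$. Let $\GG$ be a smooth affine $\pi$-adic formal group scheme over $V$. We write $V_i=V/\pi^{i+1}$, and $G_i=\mathrm{Spec}\,A_i$ for the reduction of $\GG$ to $V_i$.

\subsection{Definitions}

Berthelot's completed sheaves are
\[
\widehat\DD^{(m)}_\GG=\varprojlim_i\DD^{(m)}_{G_i},\qquad
\DD^\dagger_{\GG,\Qr}=\varinjlim_m\widehat\DD^{(m)}_\GG\ot_{\mathbf Z}\Qr.
\]
The transition maps in $i$ come from the fact that $\PP^n$ commutes with reduction modulo $\pi^{i+1}$. Those in $m$ are the transposes of the canonical maps from the envelopes of level $m+1$ to those of level $m$ \cite[\S2.2]{Be1}. The modules $P^n\simeq V_i\ot_{A_i}\PP^n$ commute with reduction too, and in the same way one sets
\[
\widehat D^{(m)}(\GG)=\varprojlim_iD^{(m)}(G_i),\qquad
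D^\dagger(\GG)_\Qr=\varinjlim_m\widehat D^{(m)}(\GG)\ot_{\mathbf Z}\Qr.
\]

The invariant sections are defined as in \cite[\S5.2]{HS}. The maps
\[
\kappa_{m,i}\colon\Gamma(G_i,\DD^{(m)}_{G_i})\to A_i\ot\Gamma(G_i,\DD^{(m)}_{G_i}),\qquad L\mapsto\Delta(L)-1\ot L,
\]
are compatible as $i$ and $m$ vary. The algebra $\Gamma(\GG,\widehat\DD^{(m)}_\GG)^\GG$ is the kernel of $\widehat\kappa_m=\varprojlim_i\kappa_{m,i}$, and $\Gamma(\GG,\DD^\dagger_{\GG,\Qr})^\GG$ is the kernel of $\varinjlim_m\widehat\kappa_m\ot\Qr$. Global sections commute with this inductive limit because the space underlying $\GG$ is noetherian.

\subsection{Invariant differential operators on $\GG$}

\begin{thm}\label{thm-complete}
The maps $Q_m$ and $\ev$ induce mutually inverse isomorphisms of filtered algebras
\[
\widehat D^{(m)}(\GG)\simeq\Gamma(\GG,\widehat\DD^{(m)}_\GG)^\GG,\qquad
D^\dagger(\GG)_\Qr\simeq\Gamma(\GG,\DD^\dagger_{\GG,\Qr})^\GG.
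\]
\end{thm}

\begin{proof}
The reduction maps and the change of level maps between envelopes respect divided powers and take $h,x,y$ to $h,x,y$. By the uniqueness in (B1), they commute with $\iota$. Hence $Q_m$, by \eqref{char}, and $\ev$, by its definition, commute with all the transition maps. Theorem~\ref{thm-main} thus provides a compatible system of exact sequences
\[
0\longrightarrow D^{(m)}(G_i)\xrightarrow{\;Q_m\;}\Gamma(G_i,\DD^{(m)}_{G_i})\xrightarrow{\;\kappa_{m,i}\;}A_i\ot\Gamma(G_i,\DD^{(m)}_{G_i}),
\]
in which $Q_m$ is a homomorphism of algebras with left inverse $\ev$. Projective limits, filtered inductive limits and $\ot_{\mathbf Z}\Qr$ preserve kernels, which gives both isomorphisms. The two maps respect the order at every stage, hence in the limit. Being $V$-linear, they also respect the $\pi$-adic filtrations.
\end{proof}

The same argument applied to $\GG^{\rm op}$ gives the completed form of Corollary~\ref{cor-right}.

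\subsection{Coherence}

We use one more result of Berthelot \cite[\S3.3, and 3.5.3 with its proof]{Be1}. Let $\mathcal U$ be an affine open with local coordinates in a smooth formal $V$-scheme, and put $B_m=\Gamma(\mathcal U,\widehat\DD^{(m)})$. Then $B_m$ is noetherian, and $B_{m+1,\Qr}$ is flat over $B_{m,\Qr}$, on both sides. We descend from these rings by the classical direct summand argument.

\begin{cor}\label{cor-coherent}
The ring $D^\dagger(\GG)_\Qr$ is left and right coherent.
\end{cor}

\begin{proof}
Replacing $\GG$ by $\GG^{\rm op}$ exchanges the two sides, so we treat left ideals. Choose $\mathcal U\subset\GG$ as above, containing the unit section. Put
\[
E_m=\widehat D^{(m)}(\GG),\qquad E=D^\dagger(\GG)_\Qr,\qquad B=\varinjlim_mB_{m,\Qr}.
\]
Each $D^{(m)}(G_i)$ is flat over $V_i$ and is the reduction of $D^{(m)}(G_{i+1})$. So $E_m$ is $\pi$-adically complete and torsion free, with reductions $D^{(m)}(G_i)$.

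Let $(c_\alpha)$ be a family in $\mathcal O(\mathcal U)$ that lifts a basis modulo $\pi$. By flatness it is a basis modulo every $\pi^{i+1}$. Restrict the isomorphism of Corollary~\ref{cor-tensor} to $\mathcal U$ and pass to the limit over $i$. We find that $E_m$ is a subring of $B_m$, and that every element of $B_m$ is uniquely a sum
\[
\sum_\alpha c_\alpha u_\alpha,\qquad u_\alpha\in E_m,\quad u_\alpha\to0.
\]
Moreover $\ev$ is a right $E_m$-linear retraction $B_m\to E_m$, and in the limit a right $E$-linear retraction $B\to E$. Every left ideal $\mathfrak n$ of $E_m$ satisfies $\mathfrak n=\ev(B_m\mathfrak n)$, so $E_m$ is left noetherian.

Let $d_1,\dots,d_r\in E$. We must show that their module of left relations is finitely generated. After multiplying by a power of $p$, we may lift them to some $E_m$. Let $N\subset E_m^r$ be the module of relations of these lifts, and let $n_1,\dots,n_s$ generate it.

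A relation with coefficients in $B_m$ is a sum $\sum_\alpha c_\alpha w_\alpha$ with $w_\alpha\in E_m^r$ and $w_\alpha\to0$. Uniqueness of the expansion forces $w_\alpha\in N$. Since $E_m$ is torsion free, $N\cap\pi^iE_m^r=\pi^iN$ for all $i$. We can therefore write $w_\alpha=\sum_lu_{\alpha l}n_l$ with $u_{\alpha l}\to0$, and the relation equals $\sum_l\bigl(\sum_\alpha c_\alpha u_{\alpha l}\bigr)n_l$. Thus the $n_l$ generate the relations over $B_m$.

As $B$ is a flat right $B_m$-module, the $n_l$ also generate the relations over $B$. So any relation $w\in E^r$ has the form $\sum_lb_ln_l$ with $b_l\in B$. Applying $\ev$ gives $w=\sum_l\ev(b_l)\,n_l$, and the $n_l$ generate the relations over $E$.
\end{proof}

\end{document}
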